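\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\im}{im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\title{What Impulse Responses Do Instruments and Autocovariances Identify?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instrument that loads on several structural shocks delivers a mixture of their impulse responses. We show that second moments separate the mixture when each shock drives its own first-order autoregression, as in standard equilibrium models. With $n\geq2$ observed series, $K$ latent states, $m$ shocks, and $\ell$ instruments, all impulse responses are generically and globally identified if $m-\ell$ is below an explicit threshold $m^{*}(n,K)$, which always exceeds $n$. The result needs neither invertibility nor impact, sign, or cross-equation restrictions, and there may be fewer instruments than component shocks. The threshold is sharp, and it can be lower than the one obtained by counting equations.
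\end{abstract}
\begin{quotation}\small\noindent Keywords: external instruments, composite shocks, state-space model, noninvertibility, global identification, Ledermann bound.
\end{quotation}

\section{Introduction}\label{Intro}

External instruments are the main source of evidence on the dynamic effects of macroeconomic policy, but few of them measure one shock. Military news is informative about both defense and non-defense spending, and a tax act changes several taxes at once. Koo, Lee, and Seo (2022) show that a local projection with such an instrument (LP-IV) estimates a combination of the responses to the component shocks, with weights of unknown sign. They recover the components from one instrument per component, one policy variable per component, and prior knowledge of the impact of each component on the other policy variables. The last requirement matters in practice. In their tax application, the impact response of output to a personal income tax cut ranges from 0.42 to 1.59 percent across the restrictions they compare. Can the data separate the components without such a restriction? We show that they can, under the assumption on shock processes that is conventional in dynamic stochastic general equilibrium (DSGE) models.

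The assumption is that each structural shock is the innovation of its own exogenous AR(1) process. The transmission mechanism is left free. The $m$ exogenous processes move $K$ latent endogenous states and $n$ observed series through unrestricted matrices. There may be more shocks than series, and the series may be measured with error, so the shocks need not be recoverable from the data. The $\ell$ instruments have unknown correlations with $S\geq\ell$ of the shocks.

Our main result gives a threshold $m^{*}(n,K)$. If $m-\ell<m^{*}$, then for almost every transmission mechanism the second moments determine the responses to all $m$ shocks, up to their order and signs. Identification is global, and the researcher need not know which dynamics are exogenous. If $m-S>m^{*}$, then almost every transmission mechanism has a continuum of observationally equivalent alternatives. The two bounds coincide when $\ell=S$, which includes the case of no instruments. The threshold is infinite when $K<n$ and exceeds $n$ for every $K$, so $n+\ell$ shocks are identified however many states the economy has.

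As an example, take seven series, ten latent states, and a military news instrument that loads on both spending shocks. The responses are then generically identified with as many as thirteen shocks. So are the LP-IV weights, the inter-component impact responses, and the variance decomposition. By comparison, in an unrestricted moving average model even a valid instrument for a single shock only bounds its variance contribution (Plagborg-M\o ller and Wolf, 2022).

The idea that unrelated exogenous dynamics have identifying power is not ours. Pagan and Robinson (2019) point out that DSGE models rely on the common factor restrictions that these dynamics imply. The closest work is Beaudry, Collard, F\`eve, Guay, and Portier (2022), who show that the combination of endogenous and exogenous dynamics can identify structural responses without further restrictions, and who use this to evaluate SVAR and proxy restrictions. To our knowledge, their formal results are local and concern systems with no more shocks than observed series. Gouri\'eroux and Jasiak (2023) allow more AR(1) sources than series in a static mixture, which is our model with $K=0$. We prove global identification with latent propagation and excess shocks together, locate the point at which the principle fails, and show how instruments move that point.

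Beyond these papers, our results relate to work that separates the shocks behind several proxies by an ordering (Mertens and Ravn, 2013), by inequalities (Giacomini, Kitagawa, and Read, 2022), or by restrictions on cross-shock leakage (Francis, Hansen, and Tong, 2026). Komunjer and Ng (2011) and Koci\k{e}cki and Kolasa (2023) check identification of a given DSGE model through its cross-equation restrictions, and Gouri\'eroux, Monfort, and Renne (2020) handle noninvertibility through non-Gaussianity. We use none of these restrictions. Our threshold plays the role of the Ledermann bound in factor analysis, for which Shapiro (1985) and Bekker and ten Berge (1997) prove generic local and global identification. The proof borrows two ideas: deducing uniqueness from a general tangent hyperplane, as in the study of secant varieties (Chiantini and Ciliberto, 2002), and taking Schur complements of matrices with displacement structure (Kailath and Sayed, 1995).

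Section~\ref{Sec-Model} sets out the model. Section~\ref{Sec-Main} states the main result and its consequences for LP-IV. Section~\ref{Sec-Above} treats economies above the threshold, and Section~\ref{Sec-Conc} concludes. All proofs are in Appendix~\ref{Sec-pf}.

\section{Model and the Observable Moments}\label{Sec-Model}

\subsection{State-Space Model}

The $m\times1$ vector of structural shocks $\varepsilon_t$ is white noise with identity covariance matrix. The exogenous drivers $d_t$, the $K\times1$ vector of latent states $k_t$, and the $n\times1$ vector of observed series $Y_t$ are stationary and satisfy
\begin{equation}\label{model}
\begin{aligned}
d_{s,t}&=\rho_s d_{s,t-1}+\sigma_s\varepsilon_{s,t},\qquad s=1,\ldots,m,\\
k_{t+1}&=Ak_t+Bd_t,\\
Y_t&=Ck_t+Dd_t+\eta_t .
\end{aligned}
\end{equation}
Here $\sigma_s>0$, $\rho_s\in(-1,1)$, and the eigenvalues of $A$ lie inside the unit circle. The measurement error $\eta_t$ is a moving average of unknown finite order, possibly zero, and is uncorrelated with the shocks at all dates. A linearized DSGE model with AR(1) disturbances and a unique stable solution has this form. We write $\theta_{h,s}$ for the response of $Y_{t+h}$ to $\varepsilon_{s,t}$.

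Let $N=m+K$. The \emph{roots} of the model are $\mu_s=\rho_s$ for $s\in\cD=\{1,\ldots,m\}$ and the eigenvalues $\mu_i$ of $A$, indexed by $i\in\cE=\{m+1,\ldots,N\}$. The latter may be complex.

\begin{assumption}\label{A-root}
The $N$ roots of the true model are distinct and nonzero.
\end{assumption}

\subsection{Instruments}

Let $z_t$ be an $\ell\times1$ vector of instruments, and let $\alpha_s=\cov(z_t,\varepsilon_{s,t})$.

\begin{assumption}\label{A-IV}\
\begin{enumerate}
\item[(i)] $z_t$ is uncorrelated with $\varepsilon_{t+j}$ for $j\neq0$ and with $\eta_{t+j}$ for all $j$.
\item[(ii)] $\alpha_s=0$ for $s>S$, where either $1\leq\ell\leq S<m$ or $\ell=S=0$.
\end{enumerate}
\end{assumption}

These are the exogeneity conditions of Koo, Lee, and Seo (2022), which extend those of Stock and Watson (2018). We call the first $S$ shocks the components. Since $S=m-1$ is allowed, the instruments may be correlated with all shocks but one. For a scalar instrument and two elements $y_t$ and $x_t$ of $Y_t$, with $\theta_{0,xs}\neq0$ for $s\leq S$, their decomposition of the LP-IV estimand is
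\begin{equation}\label{lpiv}
\frac{\cov(y_{t+h},z_t)}{\cov(x_t,z_t)}=\sum_{s=1}^{S}\omega_s\frac{\theta_{h,ys}}{\theta_{0,xs}},\qquad
\omega_s=\frac{\alpha_s\theta_{0,xs}}{\sum_{j=1}^{S}\alpha_j\theta_{0,xj}} .
\end{equation}

An \emph{equivalent model} is a model of the form \eqref{model} that satisfies Assumption~\ref{A-IV}, has the true dimensions $(K,m,S)$, and generates the true second moments of $(Y_t,z_t)$. It need not satisfy Assumption~\ref{A-root}. The responses are \emph{globally identified} if every equivalent model has the true sequences $(\theta_{h,s})_{h\geq0}$, up to the order and signs of the shocks.

\subsection{What the Second Moments Reveal}

Change the basis of the states so that $A=\Lambda=\mathrm{diag}(\mu_i)_{i\in\cE}$. A prime denotes transposition without conjugation. Let $c_i$, $i\in\cE$, be the columns of $C$. For $s\in\cD$, define from the $s$-th columns of $B$ and $D$
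\[
\gamma_s=(\Lambda-\rho_sI)^{-1}B_s,\qquad c_s=D_s-C\gamma_s .
\]
Let $b_s$ be the $N\times1$ vector with $\sigma_s$ in position $s$, $\sigma_s\gamma_s$ in the positions $\cE$, and zeros elsewhere. The response of $k_{t+h}$ to $\varepsilon_{s,t}$ is $\sigma_s(\Lambda^h-\rho_s^hI)\gamma_s$, so
\begin{equation}\label{irf}
\theta_{h,s}=\sum_{i=1}^{N}\mu_i^hc_ib_{is}.
\end{equation}
Write $\Gamma_h=\cov(Y_{t+h},Y_t)$ and $F_h=\cov(Y_{t+h},z_t)$. Summing geometric series gives
\begin{equation}\label{mom}
\Gamma_h=\sum_{i=1}^{N}\mu_i^hc_ig_i',\qquad F_h=\sum_{i=1}^{N}\mu_i^hc_if_i',
\end{equation}
where the first equality holds for $h$ beyond the order of $\eta_t$, the second for $h\geq0$, and
\begin{equation}\label{sys}
g_i=\sum_{s\in\cD}\sum_{j=1}^{N}\frac{b_{is}b_{js}}{1-\mu_i\mu_j}\,c_j,\qquad f_i=\sum_{s\in\cD}b_{is}\alpha_s .
\end{equation}
The moments therefore reveal the roots and the triples $(c_i,g_i,f_i)$, up to a harmless choice of scale for each $c_i$. They do not directly reveal which roots are exogenous. Identification means that the quadratic system \eqref{sys} has one solution, up to signs, over all assignments of roots to drivers.

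\section{Identification of the Structural Responses}\label{Sec-Main}

Write $K=(p-1)n+r$ with $1\leq r\leq n$, so that $p=\lceil K/n\rceil$. Set $m^{*}=\infty$ if $K<n$, and otherwise
\begin{equation}\label{mstar}
m^{*}=n+\min\left\{\frac{n(n-1)}{2(K-n+1)},\ \ n-r+\frac{r+1}{2(p-1)}\right\},
\end{equation}
where the second entry is infinite when $p=1$. The following proposition is the main result.

\begin{proposition}\label{P-main}
Let $n\geq2$, $m\geq2$, and $K\geq1$, and let Assumptions~\ref{A-root} and \ref{A-IV} hold. For every such $(A,\rho)$, the following statements hold for Lebesgue almost every $(B,C,D,\sigma,\alpha_1,\ldots,\alpha_S)$.
\begin{enumerate}
\item[(i)] If $m-\ell<m^{*}$, the responses to all $m$ shocks are globally identified, together with the loadings $\alpha_s$.
\item[(ii)] If $m-\ell=m^{*}$, the equivalent models generate only finitely many sets of responses.
\item[(iii)] If $m-S>m^{*}$, every neighborhood of the true model contains a continuum of equivalent models with different responses.
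\end{enumerate}
\end{proposition}

The condition in part (i) involves the number of instruments but not the number of components. Each instrument removes one shock from the count, however many shocks it mixes. Taking $S=\ell$ in part (iii) shows that $m^{*}$ cannot be improved. Since $m^{*}>n$, part (i) applies to every economy size with $m\leq n+\ell$. Table~\ref{tab} reports the bound for seven series.

\begin{table}[h]\centering
\caption{Largest Value of $m-\ell$ Covered by Proposition~\ref{P-main}(i) When $n=7$.}\label{tab}
\begin{tabular}{lccccccc}\toprule
States $K$ & $\leq6$ & 7 & 8 & 10 & 14 & 26 & $\geq27$\\ \midrule
$m-\ell$ & any & 27 & 13 & 12 & 9 & 8 & 7\\ \bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Example: defense and non-defense shocks from one instrument.}
Suppose that only total spending and output are observed and that capital is the only state, with root $\lambda$ and loading $c_N$. Equation \eqref{sys} gives, for each shock,
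\[
g_s=\sigma_s^2\,\frac{c_s}{1-\rho_s^2}+\sigma_s^2\gamma_s\,\frac{c_N}{1-\rho_s\lambda},\qquad f_s=\sigma_s\alpha_s .
\]
If $c_s$ and $c_N$ are not proportional, the first equation determines $\sigma_s^2$ and $\gamma_s$, and hence the response \eqref{irf}. The second determines $\alpha_s$. The equation for $g_N$ leaves one over-identifying restriction, which generically tells us which root belongs to capital. Sectoral spending data are not needed. When $K\geq n$, the equation for $g_s$ has more unknowns than rows, and the shocks must be solved for jointly.

\medskip
\noindent\textbf{Example: more equations than unknowns, but no identification.}
The first entry in \eqref{mstar} counts equations. Without instruments, \eqref{sys} has $m(K+1)$ unknowns and $nN-n(n-1)/2$ equations, because $\sum_ic_ig_i'$ is symmetric. For $(n,K,m)=(6,7,13)$ these numbers are 104 and 105. Yet the second entry gives $m^{*}=12$, so identification fails. The reason is that some directions of the state are invisible in $Y_t$ for $p-1$ periods, and changes in these directions affect too few moments.

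\medskip
Koo, Lee, and Seo (2022) note that a rejection by the over-identification test does not tell an invalid instrument from a composite shock. Below the threshold, the question can be decided from the moments, because Assumption~\ref{A-IV}(ii) can be dropped.

\begin{corollary}\label{C-IV}
Let $n\geq2$, $K\geq1$, and $2\leq m<m^{*}$, and let Assumption~\ref{A-root} hold. For almost every $(B,C,D,\sigma)$ and every instrument that satisfies Assumption~\ref{A-IV}(i), the responses and all the loadings $\alpha_1,\ldots,\alpha_m$ are identified, up to the order and signs of the shocks.
\end{corollary}

A single instrument thus reveals how many shocks it is correlated with and what each of them does. The products $\alpha_s\theta_{0,xs}$ do not depend on the signs of the shocks, so the weights in \eqref{lpiv} are identified and the same-sign condition is refutable. Which shocks count as policy shocks remains an economic judgment, but it is a judgment about identified responses. Once it is made, exogeneity is refutable too.

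\begin{remark}
The exceptional parameters in Proposition~\ref{P-main} lie in the zero set of a nonzero polynomial. The restrictions of a particular DSGE model could place it in this set, and the proposition does not rule that out. Genericity is required only of the true model, not of its competitors.
\end{remark}

\section{Identification of Component Responses Above the Threshold}\label{Sec-Above}

The alternatives constructed for Proposition~\ref{P-main}(iii) change only the responses to shocks that the instruments miss. With $\ell=S$, the component responses can be identified for any $m$ and $K$, and under explicit conditions.

In this section we replace \eqref{model} by the weaker requirement that $Y_t=\sum_s\sum_{h\geq0}\theta_{h,s}\varepsilon_{s,t-h}+\eta_t$ with $\theta_{h,s}=\sum_i\mu_i^h\pi_{is}$, for finitely many distinct nonzero roots inside the unit circle. The numbers of roots and shocks are unknown. Call $\mu_i$ \emph{private} to shock $s$ if $\pi_{is}\neq0$ and $\pi_{ij}=0$ for $j\neq s$. Write $\Gamma_h=\sum_i\mu_i^h\Gamma^{(i)}$ for large $h$, $F_h=\sum_i\mu_i^hF^{(i)}$, and $F(\mu)=\sum_{h\geq0}\mu^hF_h$. These matrices are observable.

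\begin{assumption}\label{A-own}\
\begin{enumerate}
\item[(i)] Each component has a private root, $\ell=S$, and $\alpha_1,\ldots,\alpha_S$ are linearly independent.
\item[(ii)] $F(\mu_i)$ has rank $S$ at every root that is private to a component.
\item[(iii)] At every other root with $F^{(i)}\neq0$, some column of $\Gamma^{(i)\prime}$ lies outside the column space of $F(\mu_i)$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{P-own}
Under Assumptions~\ref{A-IV} and \ref{A-own}, the component responses are identified, up to order and signs, among all models of this section that satisfy Assumptions~\ref{A-IV} and \ref{A-own}(i). If $\mu_i$ is private to component $s$, $\phi'$ is a nonzero row of $F^{(i)}$, $\psi'$ is the same row of $\Gamma^{(i)}$, and $v$ solves $F(\mu_i)v=\psi$, then
\begin{equation}\label{formula}
\theta_{h,s}=\pm F_hv/\sqrt{\phi'v},\qquad h\geq0 .
\end{equation}
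In model \eqref{model} with Assumption~\ref{A-root} and $1\leq\ell=S<\min\{n,m\}$, Assumption~\ref{A-own} holds for almost every $(B,C,D,\sigma,\alpha_1,\ldots,\alpha_S)$.
\end{proposition}

The combination $v'z_t$ is correlated with component $s$ only. The autocovariances at the private root therefore supply the information that a restriction on the inter-component impact responses would otherwise have to supply.

\section{Conclusion}\label{Sec-Conc}

When each shock drives its own autoregression, a composite instrument and the autocovariances generically identify the individual responses behind the LP-IV estimand, provided that the number of shocks net of instruments is below $m^{*}$. The model need not be invertible, and the impact responses become an output of the analysis.

The result takes the dimensions and the AR(1) form of the drivers as given. For $\ell<S$, it leaves open the range $m-S\leq m^{*}<m-\ell$. It is also a statement about population moments. Nearby roots are hard to distinguish in short samples, and inference that is robust to this difficulty is not developed here.

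\appendix
\section{Proofs}\label{Sec-pf}

We work over $\CC$. A property is \emph{generic} if it holds outside a proper algebraic subset, and ``dense'' means Zariski dense. We use the following standard facts (see Harris, 1992). Projections of constructible sets are constructible, and dimensions add along fibers. A dominant morphism has a holomorphic local section at a generic point. We also use one consequence of the fiber dimension theorem. If $\mathcal B$ is an irreducible variety and $P(\cdot\,;\beta)$ is an irreducible polynomial on $\CC^j$ for each $\beta\in\mathcal B$, with coefficients regular in $\beta$, then $\{P=0\}$ is irreducible of dimension $\dim\mathcal B+j-1$. Indeed, each component has codimension one, so it contains the whole fiber over a generic $\beta$.

\subsection{Reduction to a Polynomial System}\label{A-red}

The map from $(B,C,D,\sigma,\alpha)$ to $(c,\gamma,\sigma,\alpha)$ is polynomial and has a polynomial inverse. A generic property of the latter thus holds for almost every real value of the former.

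By \eqref{sys}, generically $c_i\neq0$ and $g_i\neq0$ for all $i$. For large $h$, the autocovariances of an equivalent model satisfy the recursion given by the characteristic polynomial of its $N\times N$ transition matrix. By \eqref{mom}, this polynomial vanishes at all $N$ true roots. The equivalent model therefore has the same roots, with its drivers attached to some set $\tilde\cD$ of size $m$ and its states to the complement $\tilde\cE$. Moreover $\tilde c_i\tilde g_i'=c_ig_i'\neq0$ and $\tilde c_i\tilde f_i'=c_if_i'$. After moving a scalar from $\tilde c_i$ to the $i$-th entries of the $\tilde b_s$, we have $(\tilde c,\tilde g,\tilde f)=(c,g,f)$.

If $\ell\geq1$, generically $f_i=0$ exactly for $i\in\{S+1,\ldots,m\}$. These must then be the $m-S$ drivers that the equivalent model excludes from the instruments, and we consider only assignments with this property.

For fixed $c$, let $\Phi$ be the map \eqref{sys} from the free entries of $(b,\alpha)$ to $(g,f)$, omitting $f_{S+1},\ldots,f_m$. Its domain and target have dimensions
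\[
d_0=m(K+1)+S\ell,\qquad d_1=nN+(K+S)\ell .
\]
The map $\tilde\Phi$ for another assignment has the same target and a domain of the same dimension. It remains to study the solutions of $\tilde\Phi(\tilde b,\tilde\alpha)=\Phi(b,\alpha)$ with all $\tilde\sigma_s\neq0$.

Call $(w,v)$, with $w_i\in\CC^n$ and $v_i\in\CC^\ell$, a \emph{normal vector} at $(c,b,\alpha)$ if the derivative of $\sum_iw_i'g_i+\sum_iv_i'f_i$ in $(b,\alpha)$ vanishes. Put
\[
\xi_i=\begin{pmatrix}c_i\\ w_i\end{pmatrix},\qquad
J=\begin{pmatrix}0&I_n\\ I_n&0\end{pmatrix},\qquad
\cM=\left[\frac{\xi_i'J\xi_j}{1-\mu_i\mu_j}\right]_{i,j\leq N}.
\]
Then $\sum_iw_i'g_i=\frac12\sum_sb_s'\cM b_s$. Let $\Xi=[C',W]$ and $V$ have rows $\xi_i'$ and $v_i'$, $i\in\cE$. Let $M$ be the $\cE\times\cE$ block of $\cM$, which is the unique solution of
\begin{equation}\label{stein}
M-\Lambda M\Lambda=\Xi J\Xi'=WC+C'W' .
\end{equation}
With $R_s=(I-\rho_s\Lambda)^{-1}$, define the quadratic form
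\[
q_s(\gamma,\xi)=\gamma'M\gamma+2\gamma'R_s\Xi J\xi+\xi'J\xi/(1-\rho_s^2)
\]
on $\CC^{K+2n}$, so that $b_s'\cM b_s=\sigma_s^2q_s(\gamma_s,\xi_s)$. Differentiate with respect to $\alpha_s$, with respect to the entries $\cE$ of $b_s$, and along $b_s$ itself. This shows that $(w,v)$ is normal if and only if
\begin{align}
v_s&=-V'\gamma_s, && s\leq S,\label{n1}\\
M\gamma_s+R_s\Xi J\xi_s+V\alpha_s/\sigma_s&=0, && s\in\cD,\label{n2}\\
q_s(\gamma_s,\xi_s)&=0, && s\in\cD.\label{n3}
\end{align}
The main task is to show that $M$ is nonsingular for a generic normal vector.

\subsection{Singular Solutions of \eqref{stein}}

Let $O_j$ stack $C,C\Lambda,\ldots,C\Lambda^{j-1}$. Call $C$ \emph{balanced} if $O_{p-1}$ has full row rank and $O_p$ has full column rank. This property is generic. To see this, split $\cE$ into $r$ groups of size $p$ and $n-r$ groups of size $p-1$, and let the rows of $C$ be the group indicators. Then $O_j$ consists of Vandermonde blocks of the required ranks.

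In this subsection $C$ is fixed and balanced. Define
\[
H=\ker C,\qquad X=\{x\in H: Mx=M\Lambda x=0\},\qquad \kappa=\dim X,\qquad u=\dim\ker M-\kappa .
\]
We call $(\kappa,u)$ the \emph{type} of $M$. If $K\leq n$, then $H=0$ and $\kappa=0$.

\begin{lemma}\label{L-quad}
We have $\Xi'X=0$. The space $\cL_s=\{(\gamma,\xi):M\gamma+R_s\Xi J\xi=0\}$ has dimension $2n+\kappa$, and the restriction of $q_s$ to it has rank $2(n-u)$. In particular, $u\leq n$.
\end{lemma}

\begin{proof}
If $0\neq x\in X$, then $C$ has rank $n$ and \eqref{stein} gives $C'W'x=0$. Hence $\Xi'x=0$. Conversely, suppose that $\Xi'x=0$ and $M(I-\rho_s\Lambda)x=0$. Then $\Lambda M\Lambda x=Mx=\rho_sM\Lambda x$. Since $\rho_s$ is not an eigenvalue of $\Lambda$, we get $x\in X$. Thus the left kernel of $[M,R_s\Xi J]$ is $(I-\rho_s\Lambda)X$, and $\dim\cL_s=2n+\kappa$.

By \eqref{stein}, the Schur complement of $J/(1-\rho_s^2)$ in the matrix of $q_s$ is
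\[
M-(1-\rho_s^2)R_s(M-\Lambda M\Lambda)R_s=R_s(\Lambda-\rho_sI)M(\Lambda-\rho_sI)R_s .
\]
So the kernel $\mathcal R$ of $q_s$ has dimension $\kappa+u$. The space $\cL_s$ is the $q_s$-orthogonal complement of $U=\CC^K\times\{0\}$. The kernel of the restricted form is therefore $\cL_s\cap(U+\mathcal R)=(\cL_s\cap U)+\mathcal R$. Here $\cL_s\cap U=\ker M\times\{0\}$, and $U\cap\mathcal R$ is the left kernel found above. The sum has dimension $2(\kappa+u)-\kappa$, which leaves rank $2n-2u$.
\end{proof}

\begin{lemma}\label{L-comm}
If a $K\times K$ matrix $Q$ satisfies $CQ=C\Lambda Q=0$ and $(\Lambda Q-Q\Lambda)H=0$, then $Q=0$.
\end{lemma}

\begin{proof}
The claim is immediate for $p=1$. For $p\geq2$, write $\Lambda Q-Q\Lambda=\Delta C$ and $\Delta_i=C\Lambda^i\Delta$. By induction,
\[
C\Lambda^jQ=\sum_{i=0}^{j-1}\Delta_iC\Lambda^{j-1-i}.
\]
The case $j=1$ gives $\Delta_0=0$. Since $O_p$ has full column rank, there are $n\times n$ matrices $\Pi_j$ with $\Pi_p=I$ and $\sum_{j=0}^p\Pi_jC\Lambda^j=0$. Multiplying by $Q$ gives
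\[
\sum_{t=0}^{p-2}\Bigl(\sum_{i=1}^{p-1-t}\Pi_{t+1+i}\Delta_i\Bigr)C\Lambda^t=0 .
\]
The rows of $O_{p-1}$ are independent, so each inner sum vanishes. Taking $t=p-2,\ldots,0$ in turn gives $\Delta_1=\cdots=\Delta_{p-1}=0$. Thus $O_p\Delta=0$ and $\Delta=0$. It follows that $O_pQ=0$ and $Q=0$.
\end{proof}

The next lemma parallels the classical codimension count for splitting types of vector bundles on the projective line. We prove it directly.

\begin{lemma}\label{L-codim}
Let $K\geq n$. The set of $W$ for which $M$ has type $(\kappa,u)$ has codimension at least
\[
\delta(\kappa,u)=(2n-u)\kappa+u(u+1)/2 .
\]
If $p\geq2$, then $\kappa\leq\kappa_u\equiv(p-2)u+\min\{u,r\}$.
\end{lemma}

\begin{proof}
For a subspace $G$, let $\mathrm{Sym}(G)$ denote the symmetric matrices with columns in $G$. The linear map $W\mapsto M$ is onto the space $\mathbb M$ of symmetric matrices for which the form $M-\Lambda M\Lambda$ vanishes on $H\times H$. It therefore suffices to bound the codimension in $\mathbb M$. Under the trace pairing, $\mathbb M^\perp=\{T-\Lambda T\Lambda:T\in\mathrm{Sym}(H)\}$. This space has dimension $\binom{K-n+1}{2}$ because $\mu_i\mu_j\neq1$.

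Let $M$ be a smooth point of the set of matrices of type $(\kappa,u)$ in $\mathbb M$, and let $\dot M$ be a tangent vector. Along a curve in this set, $\ker M$ and $X$ have constant dimension and vary holomorphically. Differentiating their defining equations gives two facts. First, $\dot M$ is orthogonal to $\mathrm{Sym}(\ker M)$. Second, for each $x\in X$ there is $\dot x\in H$ with $\dot Mx=-M\dot x$ and $\dot M\Lambda x=-M\Lambda\dot x$. Consider
\[
\mathcal A=\{(\phi,\psi)\in(\im M)^2:\phi'y=\psi'\Lambda y\text{ for all }y\in H\}.
\]
The condition indexed by $y$ is vacuous exactly when $y\in X$. Hence
\[
\dim\mathcal A=2(K-\kappa-u)-(K-n-\kappa)=K+n-\kappa-2u .
\]
Choose a basis $(\phi_j,\psi_j)=(Ma_j,Me_j)$ of $\mathcal A$. The second fact gives $a_j'\dot Mx-e_j'\dot M\Lambda x=0$ for all $x\in X$. Let $H_1$ be a complement of $X$ in $H$. We have shown that $\dot M$ is orthogonal to every matrix
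\begin{equation}\label{ann}
Z+\sum_j\bigl(x_ja_j'-\Lambda x_je_j'+a_jx_j'-e_jx_j'\Lambda\bigr)+T-\Lambda T\Lambda
\end{equation}
with $Z\in\mathrm{Sym}(\ker M)$, $x_j\in X$, and $T\in\mathrm{Sym}(H_1)$.

This parametrization is injective. Suppose that \eqref{ann} is zero, and multiply it by $M$ on the right. The result is $P=\Lambda Q$, where
\[
P=\sum_jx_j\phi_j'+TM,\qquad Q=\sum_jx_j\psi_j'+T\Lambda M .
\]
The columns of $P$ and $Q$ lie in $H$. For $y\in H$,
\[
(P-Q\Lambda)y=\sum_jx_j(\phi_j'y-\psi_j'\Lambda y)+T(M-\Lambda M\Lambda)y=0 .
\]
Lemma~\ref{L-comm} gives $P=Q=0$. Since $X\cap H_1=0$, we obtain separately $\sum_jx_j(\phi_j',\psi_j')=0$ and $TM=T\Lambda M=0$. The first equation gives $x_j=0$. The second puts the columns of $T$ in $X\cap H_1$, so $T=0$. Then $Z=0$.

The codimension in $\mathbb M$ is therefore at least
\[
\binom{\kappa+u+1}{2}+\kappa(K+n-\kappa-2u)+\binom{K-n-\kappa+1}{2}-\binom{K-n+1}{2}=\delta(\kappa,u).
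\]

For the last claim, let $X_j=\{x:x,\Lambda x,\ldots,\Lambda^{j-1}x\in X\}$. Multiplication by $\Lambda$ embeds $X_1/X_2$ in $\ker M/X$, and $X_{j+1}/X_{j+2}$ in $X_j/X_{j+1}$. Each quotient thus has dimension at most $u$. Also $X_p\subseteq\ker O_p=0$ and $\dim X_{p-1}\leq\dim\ker O_{p-1}=r$. Adding the dimensions of the $p-1$ quotients gives $\kappa\leq\kappa_u$.
\end{proof}

\begin{lemma}\label{L-ineq}
Let $K\geq n$ and $1\leq\nu<m^{*}$. Every type of a singular $M$ satisfies
\begin{equation}\label{ineq}
\delta(\kappa,u)>\nu\bigl(\kappa+1\{u=n\}\bigr).
\end{equation}
If $\nu=m^{*}$, the weak inequality holds.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L-quad} and \ref{L-codim}, $1\leq u\leq n$ and $\kappa\leq K-n$. The condition $\nu<m^{*}$ is equivalent to
\begin{equation}\label{two}
(\nu-n)(K-n)+\nu<n(n+1)/2\quad\text{and}\quad(p-1)(\nu-2n+r)<(r+1)/2 .
\end{equation}
For $u=n$, both sides of \eqref{ineq} are affine in $\kappa$. The inequality holds at $\kappa=K-n$ by \eqref{two}, and at $\kappa=0$ because $m^{*}\leq n(n+1)/2$.

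For $u<n$, it holds at $\kappa=0$. It therefore suffices to show, for $p\geq2$, that
\[
\varphi(u)=u(u+1)/2-(\nu-2n+u)\kappa_u>0 .
\]
By \eqref{two}, $\varphi(r)>0$ and $\varphi(n)>0$. On $[1,r]$, the ratio $\varphi(u)/u=(u+1)/2-(\nu-2n+u)(p-1)$ is decreasing. On $[r,n]$, $\varphi$ is increasing if $p=2$ and concave if $p\geq3$. Hence $\varphi>0$ on $[1,n]$. The same steps with weak inequalities cover $\nu=m^{*}$.
\end{proof}

\subsection{The Generic Normal Vector}

Let $\cZ$ be the set of $(c,\gamma,\sigma,\alpha,w,v)$ that satisfy \eqref{n1}--\eqref{n3}, $\det M\neq0$, and $\sigma_s\neq0$ for all $s$. Write $\cM_\cF$ for the principal submatrix of $\cM$ on an index set $\cF$.

\begin{lemma}\label{L-Z}
The set $\cZ$ is irreducible of dimension $nN+d_1$. At a generic point of $\cZ$, the form $M$ is nondegenerate on $\ker V'$, and $\det\cM_\cF\neq0$ for every $\cF$ that contains at least two elements of $\cD$.
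\end{lemma}

\begin{proof}
We use Cauchy's formula
\[
\det\Bigl[\frac{1}{1-x_iy_j}\Bigr]=\frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(1-x_iy_j)} .
\]
Choose $e\in\CC^{2n}$ with $e'Je=1$. If $\xi_i=e$ for all $i\in\cE$, every principal minor of $M$ is nonzero. In particular, $\det M\neq0$ for generic $\Xi$.

Fix any $(\Xi,V,\sigma,\alpha)$ with $\det M\neq0$ and $\sigma_s\neq0$. Equations \eqref{n1} and \eqref{n2} determine $\gamma_s$ and $v_s$ from $\xi_s$. Equation \eqref{n3} becomes a quadratic equation in $\xi_s$. Its leading form has rank $2n\geq4$ by Lemma~\ref{L-quad}, so it is irreducible. Hence $\cZ$ is irreducible, of dimension
\[
2nK+K\ell+m+S\ell+m(2n-1)=nN+d_1 .
\]
Since $V$ is unrestricted, $M$ is generically nondegenerate on $\ker V'$.

For the last claim it suffices to find, for each $\cF$, one point of $\cZ$ with $\det\cM_\cF\neq0$. Take $v=0$, $\gamma=0$, and $\xi_i=e$ for $i\in\cE$. Then \eqref{n1}--\eqref{n3} hold whenever $e'J\xi_s=\xi_s'J\xi_s=0$ for all $s\in\cD$. In that case $\cM$ is block diagonal, and we only need $\det\cM_{\cF\cap\cD}\neq0$. The $J$-orthogonal complement of $e$ is nondegenerate and has dimension at least three. It thus contains vectors $e_+,e_-,e_0$ with zero $J$-squares and pairwise $J$-products equal to one.

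If $|\cF\cap\cD|=2j$, assign $e_+$ to $j$ of these indices and $e_-$ to the other $j$. The submatrix is $\bigl(\begin{smallmatrix}0&\Omega\\ \Omega'&0\end{smallmatrix}\bigr)$, and $\Omega$ is nonsingular by Cauchy's formula. If there is one more index, with root $\rho_0$, assign $e_0$ to it. This borders the matrix with a zero diagonal entry and with vectors $a_+,a_-$ whose entries are $1/(1-\rho_0\rho_s)$. The Schur complement is $-2a_-'\Omega^{-1}a_+$. Cauchy's formula for $\Omega$ bordered by $a_+$, $a_-'$, and $1/(1-\rho_0^2)$ gives
\[
a_-'\Omega^{-1}a_+=\frac{1}{1-\rho_0^2}\Bigl(1-\prod_s\frac{\rho_0-\rho_s}{1-\rho_0\rho_s}\Bigr),
\]
where the product runs over the other $2j\geq2$ indices. Each factor has modulus less than one, so the Schur complement is nonzero.
\end{proof}

Let $\mathcal P$ be the dense open set of $(c,\gamma,\sigma,\alpha)$ on which $C$ is balanced, all $\sigma_s$ and $g_s$ are nonzero, $\alpha_1,\ldots,\alpha_\ell$ are linearly independent, and the derivative $d\Phi$ has its maximal rank $\varrho\leq d_0$. The normal vectors form a vector bundle $\cN$ over $\mathcal P$. It is irreducible and has dimension $nN+d_0+d_1-\varrho$.

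\begin{lemma}\label{L-normal}
If $m-\ell\leq m^{*}$, then $\varrho=d_0$. If $m-\ell<m^{*}$, then $\cN\cap\cZ$ is dense in both $\cN$ and $\cZ$.
\end{lemma}

\begin{proof}
We bound the dimension of the part of $\cN$ on which $M$ is singular of type $(\kappa,u)$. Let $\delta_0$ be the codimension of this type in the space of $\Xi$. There are $2nK-\delta_0$ dimensions for $\Xi$ and $m+S\ell$ for $(\sigma,\alpha)$.

For $s\leq\ell$, \eqref{n3} confines $(\gamma_s,\xi_s)$ to a set of dimension $K+2n-1$. These $\ell$ pairs determine $V\alpha_1,\ldots,V\alpha_\ell$ through \eqref{n2}, and hence $V$. For $s>\ell$, \eqref{n2} then confines $(\gamma_s,\xi_s)$ to a translate of $\cL_s$. By Lemma~\ref{L-quad}, $q_s$ is nonconstant on this translate unless $u=n$. This leaves at most $2n-1+\kappa+1\{u=n\}$ dimensions. Finally, \eqref{n1} determines the $v_s$. The total is at most
\[
nN+d_1-\delta_0+(m-\ell)\bigl(\kappa+1\{u=n\}\bigr).
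\]
If $K<n$, then $\kappa=0$, $u\leq K<n$, and $\delta_0\geq1$, so the total is less than $nN+d_1$. If $K\geq n$, Lemmas~\ref{L-codim} and \ref{L-ineq} show that it is at most $nN+d_1$, and strictly less when $m-\ell<m^{*}$.

The rest of $\cN$ lies in $\cZ$. Hence $\dim\cN\leq nN+d_1$, which forces $\varrho=d_0$. Under the strict inequality, $\cN\cap\cZ$ must have dimension $nN+d_1$, and the second claim follows from irreducibility.
\end{proof}

\subsection{Proof of Proposition~\ref{P-main}}

\textit{Part (i).} Call a solution of $\tilde\Phi(\tilde b,\tilde\alpha)=\Phi(b,\alpha)$ trivial if $\tilde\cD=\cD$ and $(\tilde b_s,\tilde\alpha_s)=\pm(b_s,\alpha_s)$ for every $s$. By \eqref{irf} and Section~\ref{A-red}, it suffices to show that generically all solutions are trivial.

Suppose not. There are finitely many assignments, so for one of them the parameters with a nontrivial solution form a dense constructible set. We can then choose a nontrivial solution that depends holomorphically on $(c,b,\alpha)$ in a Euclidean open subset of $\mathcal P$. Differentiating at fixed $c$ gives $\im d\Phi\subseteq\im d\tilde\Phi$. The left side has dimension $d_0$ by Lemma~\ref{L-normal}, and the right side has dimension at most $d_0$. The images are therefore equal, and the two solutions have the same normal vectors. The part of $\cN$ over the open subset is dense in $\cN$. By Lemma~\ref{L-normal}, we can choose a parameter in the subset and a common normal vector with the generic properties of Lemma~\ref{L-Z}.

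Suppose first that $\tilde\cD\neq\cD$, so that $\tilde\cE$ contains an element of $\cD$. There is $s\in\tilde\cD$ with no instrument loading such that $\cF=\tilde\cE\cup\{s\}$ contains at least two elements of $\cD$. If $\ell\geq1$, take $s=m$. If $\ell=0$ and $|\tilde\cE\cap\cD|\geq2$, take any $s\in\tilde\cD$. Otherwise take $s\in\tilde\cD\cap\cD$, which has $m-1\geq1$ elements. Normality at the second solution implies that $\cM_\cF$ annihilates the free entries of $\tilde b_s\neq0$. This contradicts Lemma~\ref{L-Z}.

Hence $\tilde\cD=\cD$. Subtract \eqref{n1} and \eqref{n2} at the two solutions. For $s>S$ we get $M(\tilde\gamma_s-\gamma_s)=0$. For $s\leq S$ we get $\tilde\gamma_s-\gamma_s\in\ker V'$ and $M(\tilde\gamma_s-\gamma_s)\in\im V$. Since $M$ is nonsingular and nondegenerate on $\ker V'$, $\tilde\gamma_s=\gamma_s$ in both cases. By \eqref{sys}, $g_s$ is $\sigma_s^2$ times a function of $(c,\gamma_s)$. As $g_s\neq0$, we have $\tilde\sigma_s=\pm\sigma_s$, and $f_s=\sigma_s\alpha_s$ gives $\tilde\alpha_s=\pm\alpha_s$ with the same sign. The solution is trivial, which is a contradiction.

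\medskip\noindent\textit{Part (ii).} By Lemma~\ref{L-normal}, the closure of the image of $(c,b,\alpha)\mapsto(c,\Phi)$ is irreducible of dimension $nN+d_0$. For each assignment, the map $(c,\tilde b,\tilde\alpha)\mapsto(c,\tilde\Phi)$ has a domain of the same dimension. Its fiber over a generic point of that closure is therefore finite or empty.

\medskip\noindent\textit{Part (iii).} Let $\nu=m-S>m^{*}$, so that $K\geq n$, and let $C$ be balanced. Hold $c$ and $\alpha$ fixed and vary only $b_{S+1},\ldots,b_m$. This leaves $f$ unchanged. We show that the derivative of $g$ in these variables has a nontrivial kernel. At least one inequality in \eqref{two} is strictly reversed.

Suppose that the first is. Only $K+\nu$ of the vectors $g_i$ vary, and $\sum_ic_ig_i'$ stays symmetric. Since $C$ has rank $n$, the derivative has rank at most $n(K+\nu)-n(n-1)/2$. This is less than the number of variables, $\nu(K+1)$.

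Suppose that the second is, so that $p\geq2$. Let $G=\ker O_{p-1}$, which has dimension $r$, and set
\[
X_*=G+\Lambda G+\cdots+\Lambda^{p-2}G\subseteq H,\qquad G_*=X_*+\Lambda^{p-1}G .
\]
These sums are direct. Indeed, if $\sum_j\Lambda^jx_j=0$ with $x_j\in G$, then applying $C,C\Lambda,\ldots$ in turn puts $x_{p-1},x_{p-2},\ldots$ in $\ker O_p=0$. So $\kappa_*=\dim X_*=r(p-1)$ and $\dim G_*=\kappa_*+r$.

The condition $MG_*=0$ imposes $(\kappa_*+r)K-\binom{\kappa_*+r}{2}$ linear restrictions on a symmetric matrix. They include $x'(M-\Lambda M\Lambda)y=0$ for $x\in X_*$ and $y\in H$. These $\kappa_*(K-n)-\binom{\kappa_*}{2}$ independent restrictions already hold by \eqref{stein}. Subtracting, and using $rK=n\kappa_*+r^2$, we find that $\{w:MG_*=0\}$ has codimension at most $\delta(\kappa_*,r)$.

For such $w$ we have $X_*\subseteq X$. Consider the directions $\dot\gamma_s=(I-\rho_s\Lambda)x_s$ with $x_s\in X_*$, $s>S$. By Lemma~\ref{L-quad},
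\[
\sum_iw_i'\dot g_i=\sum_{s>S}\sigma_s^2\bigl\{x_s'(I-\rho_s\Lambda)M\gamma_s+x_s'\Xi J\xi_s\bigr\}=0 .
\]
The derivative thus maps a space of dimension $\nu\kappa_*$ into a space of dimension at most $\delta(\kappa_*,r)$. The reversed second inequality says exactly that $\nu\kappa_*>\delta(\kappa_*,r)$.

Finally, return to the original basis. Vary the real parameters $(B_s,\sigma_s)_{s>S}$, and adjust $D_s$ to hold the real vector $c_s=D_s-C(A-\rho_sI)^{-1}B_s$ fixed. The real derivative of the moments has a kernel because its complexification does. Its rank is locally constant outside a null set. There, the constant rank theorem gives a level set of positive dimension. Holding $\eta_t$ and $z_t$ unchanged, the points of this set are equivalent models. They have different responses, because \eqref{irf} determines $b_s$ when all $c_i\neq0$. \qed

\subsection{Proof of Corollary~\ref{C-IV}}

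Proposition~\ref{P-main}(i) with $\ell=S=0$ identifies the responses from the autocovariances of $Y_t$. The $m$ response sequences are linearly independent, because only the $s$-th contains the term $\sigma_sc_s\rho_s^h\neq0$. Hence $F_h=\sum_s\theta_{h,s}\alpha_s'$, $h\geq0$, determines every $\alpha_s$. \qed

\subsection{Proof of Proposition~\ref{P-own}}

Let $\theta_s(\mu)=\sum_{h\geq0}\mu^h\theta_{h,s}$. Then $\Gamma^{(i)}=\sum_s\pi_{is}\theta_s(\mu_i)'$ and $F^{(i)}=\sum_s\pi_{is}\alpha_s'$. Let $\tau_1,\ldots,\tau_S$ be the basis dual to $\alpha_1,\ldots,\alpha_S$, so that $\theta_{h,s}=F_h\tau_s$. At a root that is private to component $s$,
\begin{equation}\label{priv}
F^{(i)}=\pi_{is}\alpha_s'\neq0,\qquad \Gamma^{(i)\prime}=F(\mu_i)\tau_s\pi_{is}' .
\end{equation}
Let $a\neq0$ be the entry of $\pi_{is}$ in the chosen row. Then $\phi=a\alpha_s$, and $v=a\tau_s$ by Assumption~\ref{A-own}(ii). Hence $\phi'v=a^2$, and \eqref{formula} follows.

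Now take another model with the same moments that satisfies Assumptions~\ref{A-IV} and \ref{A-own}(i). Each of its components has a private root, at which it satisfies its own version of \eqref{priv}. By Assumption~\ref{A-own}(iii), this root is private to a true component. By Assumption~\ref{A-own}(ii), formula \eqref{formula} applies to both models, so the two components have the same dual vector and the same response, up to sign. Different components are matched with different true components because their dual vectors are linearly independent.

In model \eqref{model}, $\rho_s$ is private to shock $s$ whenever $c_s\neq0$, and generically no other root is private. For each root $\mu$, the vector $\theta_s(\mu)$ equals $\sigma_sc_s/(1-\rho_s\mu)$ plus terms that do not involve $c_1,\ldots,c_m$. The vectors $\theta_1(\mu),\ldots,\theta_m(\mu)$ can therefore be varied freely, and Assumption~\ref{A-own}(ii) holds generically. The other roots with $F^{(i)}\neq0$ have $i\in\cE$. For these, $\Gamma^{(i)\prime}=g_ic_i'$ with $g_i=\sum_{s\leq m}b_{is}\theta_s(\mu_i)$. Since $S<\min\{n,m\}$, this vector generically lies outside the span of $\theta_1(\mu_i),\ldots,\theta_S(\mu_i)$. This is Assumption~\ref{A-own}(iii). \qed

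\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Beaudry, P., F. Collard, P. F\`eve, A. Guay, and F. Portier (2022). Dynamic identification in VARs. CEPR Discussion Paper 17726.
\item Bekker, P. A., and J. M. F. ten Berge (1997). Generic global identification in factor analysis. \emph{Linear Algebra and its Applications} 264.
\item Chiantini, L., and C. Ciliberto (2002). Weakly defective varieties. \emph{Transactions of the American Mathematical Society} 354.
\item Francis, N., P. R. Hansen, and C. Tong (2026). Proxy VARs with cross-shock leakage. arXiv:2612.50860.
\item Giacomini, R., T. Kitagawa, and M. Read (2022). Robust Bayesian inference in proxy SVARs. \emph{Journal of Econometrics} 228.
\item Gouri\'eroux, C., and J. Jasiak (2023). Dynamic deconvolution and identification of independent autoregressive sources. \emph{Journal of Time Series Analysis} 44.
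\item Gouri\'eroux, C., A. Monfort, and J.-P. Renne (2020). Identification and estimation in non-fundamental structural VARMA models. \emph{Review of Economic Studies} 87.
\item Harris, J. (1992). \emph{Algebraic Geometry: A First Course}. Springer.
\item Kailath, T., and A. H. Sayed (1995). Displacement structure: Theory and applications. \emph{SIAM Review} 37.
\item Koci\k{e}cki, A., and M. Kolasa (2023). A solution to the global identification problem in DSGE models. \emph{Journal of Econometrics} 236.
\item Komunjer, I., and S. Ng (2011). Dynamic identification of dynamic stochastic general equilibrium models. \emph{Econometrica} 79.
\item Koo, B., S. Lee, and M. H. Seo (2022). What impulse response do instrumental variables identify? arXiv:2208.11828, version of October 2026.
\item Mertens, K., and M. O. Ravn (2013). The dynamic effects of personal and corporate income tax changes in the United States. \emph{American Economic Review} 103.
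\item Pagan, A., and T. Robinson (2019). Implications of partial information for econometric modeling of macroeconomic systems. CAMA Working Paper 41/2019.
\item Plagborg-M\o ller, M., and C. K. Wolf (2022). Instrumental variable identification of dynamic variance decompositions. \emph{Journal of Political Economy} 130.
\item Shapiro, A. (1985). Identifiability of factor analysis: Some results and open problems. \emph{Linear Algebra and its Applications} 70.
\item Stock, J. H., and M. W. Watson (2018). Identification and estimation of dynamic causal effects in macroeconomics using external instruments. \emph{Economic Journal} 128.
\end{list}

\end{document}
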